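\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[a4paper]{geometry}
\usepackage[parfill]{parskip}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\title{Reconstructibility of large graphs of treewidth two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The reconstruction conjecture states that a graph on at least three vertices is determined up to isomorphism by its \emph{deck}, the multiset of its vertex-deleted subgraphs. It has been known for trees since 1957 and for outerplanar graphs since 1974, but has remained open for the graphs of treewidth at most two, that is, the series-parallel or $K_4$-minor-free graphs. Here we prove it for all sufficiently large graphs in this class, with no assumption on degrees or connectivity. The proof adapts the leaf deletions that van Iersel and Moulton used to reconstruct phylogenetic networks. We show that the deck determines the graphs obtained by deleting one \emph{end} (a leaf, a pendant cycle or an ear), and we use these graphs to follow the pieces that are cut off by one or two vertices.
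\end{abstract}

\section{Introduction}

A long-standing problem in graph theory is to decide whether a graph can be recovered from its proper induced subgraphs. The \emph{deck} of a graph $G$ is the multiset of the graphs $G-v$, taken up to isomorphism, and $G$ is \emph{reconstructible} if every graph with the same deck is isomorphic to $G$. The conjecture of Kelly and Ulam asserts that all graphs with at least three vertices are reconstructible (see e.g.~\cite{bh77,djklv}). It has been checked up to 13 vertices~\cite{mckay}, but it is open even for planar graphs.

A natural line of attack is to work upwards through classes with a tree-like structure. The conjecture holds for trees~\cite{kelly}, cacti~\cite{gm} and outerplanar graphs~\cite{giles}, all of which have treewidth at most two. For that class as a whole, a theorem of Bondy~\cite{bondy} covers the graphs with a cut vertex and no leaves. To our knowledge, both the 2-connected graphs and the graphs with leaves have remained open. Recently, Heinrich, Kiyomi, Otachi and Schweitzer~\cite{hkos} reconstructed interval graphs by cutting them along cliques, and they named bounded treewidth as a further target for methods based on separations.

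In this paper we show that \emph{all but finitely many graphs of treewidth at most two are reconstructible}. Our starting point is the work of van Iersel and Moulton~\cite{vim}, who recover a phylogenetic network from the networks obtained by deleting one labelled leaf. They use two ideas. If there is a nontrivial cut-edge, then deleting a leaf on one side leaves the other side in full view. If three leaves form a chain, then the middle one can be deleted and put back in only one way. We use the first idea with cuts of one or two vertices in place of cut-edges, and with \emph{ends} in place of leaves. We use the second to show that paths of degree-2 vertices are short.

Two new difficulties arise. There are no labels, so a deleted end might be put back far from where it was. Moreover, a piece attached at two vertices might be put back the wrong way round.

The paper is arranged as follows. Section~\ref{sec:prelim} introduces \emph{limbs}, the pieces cut off by one or two vertices, and ends, which are the minimal limbs. In Section~\ref{sec:deck} we state the main theorem and show that the deck determines the end-deleted subgraphs and the small limbs. The counting there builds on Greenwell and Hemminger~\cite{gh} and on Groenland, Johnston, Scott and Tan~\cite{gjst}.

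In Section~\ref{sec:shrink} we delete ends from a limb one after another, in the spirit of the forced moves used in edge-reconstruction (cf.~\cite{meh}). This shows that a counterexample has no limb of medium size at a cut vertex. Section~\ref{sec:two} does the same for limbs attached at two vertices, where orientation matters.

In Section~\ref{sec:final} we treat graphs without medium limbs. There we use products of subgraph counts, as in Kocay's work~\cite{kocay}, and the inclusion--exclusion method of Lov\'asz, M\"uller and Nash-Williams (see~\cite{bh77,nw}). We finish with some open problems.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple. For a vertex set $Q$, let $N(Q)$ be the set of vertices outside $Q$ with a neighbour in $Q$. A \emph{block} is a cut-edge or a maximal 2-connected subgraph. We call a graph \emph{series-parallel} if it has no $K_4$ minor, which is equivalent to having treewidth at most two. The following immediate consequence will be used often.

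\begin{itemize}
\item[(F)] If $s$ and $t$ are joined by three or more internally disjoint paths in a series-parallel graph $J$, then no component of $J-\{s,t\}$ meets two of these paths.
\end{itemize}

In the rest of this section, $J$ is a connected series-parallel graph.

\begin{definition}
A \emph{gate} is a set consisting of one cut vertex, or of two vertices joined by three internally disjoint paths. A \emph{limb at} a gate $X$ is the vertex set $Q$ of a component of $J-X$ with $N(Q)=X$. It is a \emph{1-limb} or a \emph{2-limb} according as $|X|$ is 1 or 2. An \emph{end} is a minimal limb, and a \emph{leg} is a limb that contains exactly one end.
\end{definition}

If $X$ is a gate, then every component of $J-X$ is a limb, either at $X$ or at one vertex of $X$.

More generally, a \emph{side} is a connected vertex set $C$ with $1\le|N(C)|\le2$. Let $C^+$ be the graph induced on $C\cup N(C)$, less any edge inside $N(C)$. The \emph{type} of $C$ is the isomorphism class of $C^+$ with $N(C)$ distinguished, and isomorphisms between sides are meant in this sense. A 2-limb is \emph{symmetric} if it has an automorphism that swaps the two vertices of its gate. The type of a limb determines which of its subsets are limbs.

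\begin{lemma}\label{lem:ends}
\begin{itemize}
\item[(i)] The ends are the leaves, the \emph{pendant cycles} and the \emph{ears}. Here a pendant cycle is a cycle block with exactly one cut vertex, less that vertex. An ear is the nonempty interior of a path in a block, consisting of vertices of degree 2 in $J$, whose deletion leaves the block 2-connected. In particular, no gate meets an end.
\item[(ii)] If $e$ is an end and $Q$ is a limb with $N(Q)\ne N(e)$, for instance if $e\subsetneq Q$, then $Q-e$ is a limb of $J-e$ with the same gate.
\item[(iii)] If $e$ is an end and $Q$ is a limb of $J-e$, then $Q\cup e$ or $Q$ is a limb of $J$ with the same gate, according as $e$ has a neighbour in $Q$ or not.
\item[(iv)] If $J$ has at most two ends, then it is outerplanar.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The listed sets are limbs, and they are minimal because no gate meets them. Conversely, let $Q$ be an end with gate $X$, and let $F$ be $Q^+$ with $X$ made complete. If $F$ has a cut vertex $z$, then $z\in Q$, and a component of $F-z$ that avoids $X$ is a smaller limb.

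If $F$ is 2-connected and not a cycle, then some pair $Y$ is joined by three internally disjoint paths in $F$. An edge inside $X$ can be replaced by a path of $J$ avoiding $Q$, so $Y$ is a gate of $J$. By (F), we have $Y\neq X$, and two components of $F-Y$ are adjacent to both vertices of $Y$. One of them avoids $X$ and is a smaller limb.

So $F$ is an edge or a cycle. If $|X|=2$, then two further paths join the vertices of $X$, so $Q$ is an ear.

(ii) Let $X=N(Q)$, and let $R$ be the component of $J-X$ containing $e$. If $R=e$, then $R$ is not a limb at $X$, and deleting it affects no limb at $X$. Otherwise it suffices to show that $R-e$ is connected and has the same neighbours in $X$ as $R$. This is clear unless $e$ is an ear. In that case the two neighbours of $e$ lie on a cycle of $J-e$. If $R-e$ had two components, this cycle would make both adjacent to both vertices of $X$, contrary to (F). The cycle also shows that a neighbour of $e$ in $X$ has a neighbour in $R-e$.

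(iii) By (i), $N(e)$ lies in one block of $J-e$. So $e$ could join two components of $(J-e)-N(Q)$ only if both were 2-limbs, and (F) forbids this.

(iv) By (F), a subdivision of $K_{2,3}$ gives three limbs at one gate, and each of them contains an end.
\end{proof}

\begin{lemma}\label{lem:cross}
Let $A$ be a limb and $C$ a side with $|N(C)|\le|N(A)|$. Suppose that neither of $A$ and $C$ contains the other, and that $C$ meets $A\cup N(A)$. Then $A\cup C$ is connected and $|N(A\cup C)|<|N(A)|$.
\end{lemma}
\begin{proof}
The hypotheses imply that $C$ contains a vertex $s$ of $N(A)$ and that $A$ contains a vertex of $N(C)$. The claim follows at once if $N(A)\subseteq C$. Otherwise $N(A)=\{s,t\}$ with $t\notin C$. Two internally disjoint $s$--$t$ paths avoid $A$, and both meet $N(C)\setminus A$, which has at most one element. So that element is $t$, and $N(A\cup C)=\{t\}$.
\end{proof}

We shall use the following known results, for graphs with at least three vertices.
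\begin{itemize}
\item (Kelly's lemma~\cite{kelly}.) If $Y$ has fewer vertices than $J$, then the deck of $J$ determines the numbers of subgraphs and of induced subgraphs isomorphic to $Y$. It also determines the number of edges, the degree sequence, and whether $J$ is connected or 2-connected (see~\cite{bh77}).
\item Disconnected graphs~\cite{kelly}, outerplanar graphs~\cite{giles}, and connected graphs with a cut vertex and no leaves~\cite{bondy} are reconstructible.
\item The deck determines the chromatic polynomial $P$~\cite{tutte}. A 2-connected graph is series-parallel if and only if $|P'(1)|=1$~\cite{bry}.
\end{itemize}

\section{End-decks and sides}\label{sec:deck}

Our main result is the following. Its proof is completed in Section~\ref{sec:final}.

\begin{theorem}\label{thm:main}
There is a number $n_0$ such that every graph of treewidth at most two with at least $n_0$ vertices is reconstructible.
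\end{theorem}

From now on, $G$ and $H$ are non-isomorphic graphs on $n$ vertices with the same deck, $G$ is series-parallel, and $n$ is sufficiently large. We aim for a contradiction, and start with recognition.

\begin{observation}\label{obs:recog}
Both $G$ and $H$ are connected and series-parallel, and each has at least three ends.
\end{observation}
\begin{proof}
Both are connected, since disconnected graphs are reconstructible. By Kelly's lemma, a subdivision of $K_4$ in $H$ would be spanning. Then $H$ and $G$ would be 2-connected with the same chromatic polynomial, so $H$ would be series-parallel after all. Neither graph is outerplanar, so Lemma~\ref{lem:ends}(iv) gives the last claim.
\end{proof}

The roles of $G$ and $H$ are therefore symmetric. They have the same number $b$ of blocks, because $b-1$ is the sum over all vertices $v$ of one less than the number of components of $G-v$. A \emph{block tree} is a connected union of blocks. Let $\kappa(Y,Z)$ be the number of subgraphs of $Z$ that are isomorphic to $Y$ and contain an edge of every block of $Z$.

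\begin{lemma}\label{lem:blocks}
Let $Y$ be a connected graph with at least two and fewer than $n$ vertices. Then $G$ and $H$ have equally many block trees isomorphic to $Y$, and $\kappa(Y,G)=\kappa(Y,H)$.
\end{lemma}
\begin{proof}
For $J\in\{G,H\}$, let $\tau_J(Z)$ count the block trees of $J$ isomorphic to $Z$. Every copy of $Y$ lies in a unique smallest block tree. So $\sum_Z\kappa(Y,Z)\tau_J(Z)$ is the number of copies of $Y$ in $J$, which is the same for $G$ and $H$.

We have $\kappa(Y,Y)=1$. Any other $Z$ with $\kappa(Y,Z)\ne0$ has more edges than $Y$ and at most as many blocks. The block trees with fewer than $b$ blocks are exactly those with fewer than $n$ vertices. Downward induction on the number of edges now gives $\tau_G(Y)=\tau_H(Y)$ whenever $Y$ has fewer than $b$ blocks, which is the first claim. The only remaining term of the sum is $\kappa(Y,J)$, and the second claim follows.
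\end{proof}

The \emph{end-deck} of $J$ is the multiset of the graphs $J-e$, where $e$ is an end. It plays the part of the $X$-deck of~\cite{vim}.

\begin{proposition}\label{prop:enddeck}
The graphs $G$ and $H$ have the same end-deck. In particular, they have equally many ends.
\end{proposition}
\begin{proof}
Let $J\in\{G,H\}$. Its cyclomatic number, and by Lemma~\ref{lem:blocks} its number of cut-edges, do not depend on the choice of $J$. Deleting a leaf or a pendant cycle gives exactly the block trees that have $b-1$ blocks and cyclomatic number at most one less than that of $J$.

Deleting an ear gives a connected non-spanning subgraph $Y$ that contains an edge of every block, has $b$ blocks, has as many cut-edges as $J$, and has cyclomatic number one less. Conversely, such a $Y$ meets each block of $J$ in a single block, which is 2-connected if the block of $J$ is. So $Y$ omits just one ear. Both kinds of subgraph are counted by Lemma~\ref{lem:blocks}.
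\end{proof}

Thus, for each end $e$ of $G$, we may identify $G-e$ with $H-e'$ for some end $e'$ of $H$. Next we use the chain argument of~\cite[Section~5]{vim}. Put $\theta=5\sqrt n$.

\begin{lemma}\label{lem:thread}
In $G$ and in $H$, a path of degree-2 vertices that lies on a cycle has at most $\theta$ vertices. In particular, every end has at most $\theta$ vertices.
\end{lemma}
\begin{proof}
A \emph{pendant path} is a maximal path that starts at a leaf and consists of vertices of degree at most 2. Suppose that $G$ has one with $\ell\ge2$ vertices, and that neither graph has one with $\ell-1$ vertices. Let $v$ be its leaf, and write $G-v=H-v'$. Then $v'$ is a leaf. Since $G-v$ and $H$ have equally many leaves, $v'$ is adjacent to a leaf of $G-v$. This must be the tip of the shortened path, so $G\cong H$, a contradiction. Hence the lengths that occur in $G$ or $H$ form an initial segment of the positive integers. They sum to at most $2n$, so each is less than $2\sqrt n$.

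Now let $v$ be the middle vertex of a path in $G$ that violates the lemma, and write $G-v=H-v'$. This graph has two more leaves than $H$, and $v'$ has degree 2. So both neighbours of $v'$ are leaves of $G-v$. They must be the tips of the two pendant paths with more than $2\sqrt n$ vertices. Again $G\cong H$.
\end{proof}

The next lemma uses the method by which connectedness is recognized in~\cite{gjst}.

\begin{lemma}\label{lem:sides}
For each type with at most $n/5$ vertices, $G$ and $H$ have equally many sides of that type.
\end{lemma}
\begin{proof}
Suppose the type has $n-r$ vertices. Consider the pairs $(C,X)$ of disjoint vertex sets of $J$ that induce this type, ignoring any edge inside $X$. Let $j(C,X)=|N(C)\setminus X|$ and $p_J(z)=\sum z^{j(C,X)}$. We must show that $p_G(0)=p_H(0)$.

The coefficient of $(z-1)^i$ in $p_J$ counts configurations on $n-r+i$ vertices. By Kelly's lemma, therefore, $p_G-p_H=c(z-1)^r$ for some integer $c$. Summing the absolute values of the coefficients gives $|c|2^{r}\le 2n^2\binom{n}{\lfloor n/5\rfloor}<2^{4n/5}$. Hence $c=0$.
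\end{proof}

\section{Shrinking a limb}\label{sec:shrink}

In this section and the next we show that neither graph has a limb of intermediate size.

\begin{definition}
A limb $A$ of $G$ or $H$ is \emph{medium} if it is a 1-limb with $n^{0.85}\le|A|\le n/6$, or a 2-limb with $n^{0.9}\le|A|\le n/20$. It is \emph{tame} if it is a 1-limb with $\frac12n^{0.85}\le|A|\le n/6$, or if neither graph has a medium 1-limb and $A$ is a 2-limb with $n^{0.86}\le|A|\le n/20$.
\end{definition}

\begin{observation}\label{obs:nest}
Let $A$ be tame. If $C$ is a side with $|C|\le|A|$ and $|N(C)|\le|N(A)|$, then $C\subseteq A$ or $C$ avoids $A\cup N(A)$. If $P\subseteq A$ are tame 2-limbs, then their gates lie in the same block.
\end{observation}
\begin{proof}
In the first case, Lemma~\ref{lem:cross} would otherwise show that $A\cup C$ is the whole graph, or that $A$ is a 2-limb and $A\cup C$ is a medium 1-limb. In the second case, $P$ would otherwise lie in a 1-limb inside $A$, which would be medium.
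\end{proof}

\begin{lemma}\label{lem:replace}
Let $A$ be a tame limb of $G$ and $A'$ a limb of $H$, with $G-A=H-A'$ and $N(A)=N(A')$. Then $A$ is a 2-limb that is not symmetric, and there is an isomorphism from $A'$ to $A$ that swaps the vertices of the gate.
\end{lemma}
\begin{proof}
Consider the sides with $|A|$ vertices and $|N(A)|$ neighbours. By Observation~\ref{obs:nest}, apart from $A$ and $A'$ these sides are the same in $G$ and $H$, and have the same types. So $A'\cong A$ by Lemma~\ref{lem:sides}. No isomorphism fixes the gate pointwise, since $G\not\cong H$.
\end{proof}

An end $e\subsetneq A$ is \emph{good} if $A$ is a 1-limb, or $A$ is symmetric, or there is no end $e^*\subsetneq A$ with an isomorphism from $A-e$ to $A-e^*$ that swaps the vertices of the gate.

\begin{corollary}\label{cor:step}
Let $e$ be a good end of a tame limb $A$ of $G$, and let $G-e=H-e'$. Then $e'$ has no neighbour in $A-e$, so $A-e$ is a limb of $H$.
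\end{corollary}
\begin{proof}
Otherwise $A'=(A-e)\cup e'$ is a limb of $H$ by Lemma~\ref{lem:ends}. The isomorphism of Lemma~\ref{lem:replace} sends $e'$ to an end $e^*$, which shows that $e$ is not good.
\end{proof}

A \emph{run} is a sequence $A_0,A_1,\dots$ of tame limbs, alternately in the two graphs, in which each term arises from the previous one by deleting a good end as in Corollary~\ref{cor:step}. Put $k=\lceil n^{0.2}\rceil$. In $2k$ steps only $O(n^{0.7})$ vertices are lost, so all limbs in the runs that we construct remain tame.

\begin{observation}\label{obs:run}
In a run of $k$ steps there are $i<j$ such that $A_i$ and $A_j$ lie in the same graph and $A_j\subsetneq A_i$.
\end{observation}
\begin{proof}
Each graph has at most $2n^{0.15}$ disjoint tame limbs. Now apply Observation~\ref{obs:nest}.
\end{proof}

\begin{lemma}\label{lem:leg}
No run of $k$ steps starts at a leg.
\end{lemma}
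\begin{proof}
For a tame leg $A$, let $L(A)$ be the largest size of a leg $\Lambda\supseteq A$ such that $|N(\Lambda)|=|N(A)|$ and, if $A$ is a 2-limb, $N(\Lambda)$ and $N(A)$ lie in the same block. If $A_j\subseteq A_i$ are legs in a run, then $L(A_j)\ge L(A_i)$. By Observation~\ref{obs:run}, it suffices to show that one step takes a leg $A$, say of $G$, to a leg $A-e$ of $H$ with $L(A-e)<L(A)$. Write $K=G-e=H-e'$.

By Lemma~\ref{lem:ends}, an end of $K$ with no neighbour in $e$ is an end of $G$, and at most one end of $K$ has a neighbour in $e$. The ends of $G$ other than $e$ lie outside $A$, so their gates differ from $N(e)$ and they are ends of $K$. Hence $A-e$ is a leg, and $K$ has as many ends as $G$ and $H$. Similarly, the ends of $K$ with no neighbour in $e'$ are ends of $H$. By counting ends, $e'$ has a neighbour $a$ in exactly one end $f$ of $K$. By Corollary~\ref{cor:step}, $f$ is not in $A-e$.

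Let $\Lambda$ be a leg of $H$ that is counted in $L(A-e)$. It contains neither $e'$ nor a neighbour of $e'$. If $N(\Lambda)\ne N(e')$, then $\Lambda$ is a leg of $K$. So $\Lambda\cup e$ is a leg of $G$ that is counted in $L(A)$, and $|\Lambda|<L(A)$, as required. It remains to rule out $N(\Lambda)=N(e')$.

If $N(\Lambda)=N(e')=\{a\}$, then the only components of $H-a$ are $e'$ and $\Lambda$, and $H$ has just two ends. So we may assume that $N(\Lambda)=N(e')=\{a,c\}$. Then $A$ is a 2-limb and $c\in f\cup N(f)$. The path from $a$ to $c$ along $f$ has no interior, for that would be one end too many in $H$. So the components of $H-\{a,c\}$ are $e'$, $\Lambda$ and some 1-limbs at $c$. There is at least one of the latter, because $H$ has three or more ends.

Let $Z$ and $Z'$ be the blocks of $G$ and $H$ that contain $N(A)$. Then $e'\subseteq Z'$. The leg $A$ contains at most one maximal 1-limb, and that has fewer than $n^{0.85}$ vertices. So $Z$ has more than $n^{0.85}+1$ vertices. If $e$ were not in $Z$, then $G$ and $H$ would have the same blocks with more than $n^{0.85}+1$ vertices, except that $Z$ is replaced by the larger block $Z'$. This contradicts Lemma~\ref{lem:blocks}.

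So $e$ is an ear of $Z$, and $A\subseteq Z$. The only end of $\Lambda$ then lies in $Z'$, so $\Lambda\subseteq Z'$. Thus $G$ and $H$ arise from one graph by attaching the blocks $Z$ and $Z'$, respectively, at the single vertex $c$.

Suppose there are at least three blocks. By Lemma~\ref{lem:blocks}, $G$ and $H$ have the same multiset of block trees with two blocks. Cancel those that do not involve $Z$ or $Z'$, and split each of the others at $c$ into two rooted blocks. This gives $(Z,c)\cong(Z',c)$, so $G\cong H$.

Finally, suppose there are two blocks. If the second is 2-connected, then Bondy's theorem applies. If it is an edge, then $H$ is outerplanar, since $Z'$ on its own has only two ends. In both cases we have a contradiction.
\end{proof}

\begin{proposition}\label{prop:one}
Neither $G$ nor $H$ has a medium 1-limb.
\end{proposition}
\begin{proof}
For a 1-limb $A$, let $\lambda(A)$ be the largest distance from the gate to a vertex of $A$. A 1-limb properly contained in $A$ has a smaller value of $\lambda$.

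Start a run at a medium 1-limb. As long as the current term is not a leg, delete an end that avoids a fixed farthest vertex. Then $\lambda$ never decreases, so by Observation~\ref{obs:run} we reach a leg within $k$ steps. All ends of 1-limbs are good, so a run of $k$ steps starts at this leg. This contradicts Lemma~\ref{lem:leg}.
\end{proof}

\section{Limbs attached at two vertices}\label{sec:two}

To repeat the last argument for 2-limbs, we need a supply of good ends. We first describe a 2-limb $A$ with gate $\{s,t\}$ as a word.

By (F), the blocks of $A^+$ used by an $s$--$t$ path form a chain of at least two blocks. The \emph{joints} are $s$, $t$ and the vertices at which consecutive blocks meet. The \emph{position} of a joint is its distance from $s$ in $A^+$, and $d$ denotes the position of $t$. There are two kinds of \emph{letter}:
\begin{itemize}
\item a 2-connected block of the chain, together with the 1-limbs hanging from its vertices other than its two joints (which form a gate);
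\item a joint in $A$, together with the 1-limbs hanging from it, provided there are any.
\end{itemize}
We record a letter with the positions of its joints. Then $A^+$, with its gate ordered, is determined by $d$ and the set of letters. The \emph{mirror image} of a letter is obtained by replacing each position $p$ by $d-p$.

Removing the joints from the letters leaves limbs, the \emph{children} of $A$. Every limb properly contained in $A$ lies in a child. An end is \emph{loose} if deleting it does not increase $d$. Every letter contains a loose end, because one of its children avoids a given shortest $s$--$t$ path. Deleting a loose end replaces the letter containing it by zero or more smaller letters, positioned within it, and leaves the other letters unchanged.

\begin{lemma}\label{lem:heavy}
Every 2-limb $A$ of $G$ or $H$ with $n^{0.9}/10\le|A|\le n/20$ has a child with more than $0.9|A|$ vertices.
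\end{lemma}
\begin{proof}
By Lemma~\ref{lem:ends}(iii), deleting ends does not increase the largest size of a child. So, in a run of at most $k$ steps from a counterexample, no term has a child containing more than $91\%$ of its vertices, and no term contains a later one. By Observation~\ref{obs:run}, it suffices to find a good end in any such term $A$. We may assume that $A$ is not symmetric. Below, $\sigma$ denotes a hypothetical isomorphism from $A-e$ to $A-e^*$ that swaps $s$ and $t$.

First suppose that $A$ has at least two letters. Let $L$ be a largest letter whose mirror image is not a letter of $A$, and let $e$ be a loose end in another letter. If $\sigma$ exists, then $e^*$ is loose and the mirror image of $L$ is a letter of $A-e^*$. It must be one of the letters that replace the letter $M$ containing $e^*$. Then $M$ is larger than $L$, so the mirror image of $M$ is a letter of $A$. But $L$ is positioned within this larger letter, which is impossible. So $e$ is good.

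Now suppose that $A$ has one letter. The rest of $A^+$ consists of two paths, which are short by Lemma~\ref{lem:thread}. So, after any end is deleted, the letter still has at least two children and the same joints. If $\sigma$ exists for some $e$, then the two paths have equal length. If they do not, we are done, so assume that they do. As $A$ is not symmetric, the letter has two joints.

Orient the children from the first joint to the second. For an oriented type $R$ with reverse $\bar R$, let $a(R)$ be the number of children of type $R$ minus the number of type $\bar R$. Choose $R$ as large as possible with $a(R)>0$. Deleting an end lowers $a(R)$ by at most one, and $\sigma$ changes its sign. So every end whose deletion leaves $a(R)\geq1$ is good.

If $a(R)\ge2$, any end will do. Otherwise some child $Q$ is not of type $R$. Take an end $e\subseteq Q$. Deleting it does not lower $a(R)$, unless $Q-e$ has type $\bar R$. In that case $Q$ is larger than $R$, so some child has type $\bar Q$. Deleting the corresponding end of that child raises $a(R)$.
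\end{proof}

For 2-limbs $P\subsetneq A$, the \emph{collar} of $P$ in $A$ is the graph $A^+-P$. It is \emph{symmetric} if it has an automorphism that swaps $s$ and $t$ and maps $N(P)$ to itself. In a symmetric collar the ends may give no information about orientation, so in the next proof we delete a vertex of a gate instead.

\begin{lemma}\label{lem:collar}
Let $A=P_0$ be a 2-limb of $G$ or $H$ with $n^{0.9}/5\le|A|\le n/20$. For $1\le i\le5$, let $P_i$ be the largest child of $P_{i-1}$. Then $P_5$ is a 2-limb with $|P_5|>0.59|A|$, and its collar in $A$ is not symmetric.
\end{lemma}
\begin{proof}
The first claim follows from Lemma~\ref{lem:heavy} and Proposition~\ref{prop:one}. Say $A$ is a limb of $G$. Put $(s_0,t_0)=(s,t)$, and write $N(P_i)=\{s_i,t_i\}$, where $s_i$ comes first in the chain from $s_{i-1}$ to $t_{i-1}$. The \emph{rails} at level $i$ are shortest paths in $P_{i-1}^+$ from $s_{i-1}$ to $s_i$ and from $t_{i-1}$ to $t_i$. The \emph{rung} at level $i$ is an $s_i$--$t_i$ path that avoids $P_i$ and lies in the letter containing $P_i$.

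Suppose that an automorphism $\rho$ makes the collar symmetric. It reverses the chain of $A$ and preserves the letter and the child that contain $P_5$. Inductively, it swaps $s_i$ and $t_i$ for every $i$. So the two rails at each level have equal positive length, and the six gates are disjoint. A path between two of these gates needs at least the length of a rail to cross each level, and needs further edges to change sides. Hence:
\begin{itemize}
\item[($*$)] in $A^+-s_3$, the vertex $t_3$ is strictly closer to $t$ than to $s$, and strictly closer to $t_5$ than to $s_5$; the same holds with all $s$'s and $t$'s interchanged.
\end{itemize}

Write $K=G-s_3=H-v'$. The vertex $v'$ has a neighbour in $P_3$, since otherwise $P_3$ is a medium 1-limb of $H$. In $K$, the vertices $s_1,t_1$ are joined by three paths: the rung at level 1, a path through the rung at level 2, and a path through $s$ and $t$. In $K-\{s_1,t_1\}$, the second path is connected to $P_3$ via $t_3$, and the third is connected to every vertex outside $A$. By (F), all neighbours of $v'$ lie in $A$.

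The set $A-P_1$ is connected and contains all neighbours of $s$ and $t$ in $A$. As $H$ is connected, $A'=(A-s_3)\cup\{v'\}$ is therefore a limb of $H$, and $G-A=H-A'$. By Lemma~\ref{lem:replace}, $A$ is not symmetric, and for some $v^*\in A$ there is an isomorphism $\sigma\colon A^+-s_3\to A^+-v^*$ that swaps $s$ and $t$.

The set $\sigma(P_3)$ is a side of $G$ whose neighbours are among $\sigma(t_3)$ and $v^*$. It meets $P_3$, since $|P_3|>|A|/2$. By Observation~\ref{obs:nest} it equals $P_3$, so $\{\sigma(t_3),v^*\}=\{s_3,t_3\}$. By ($*$), $\sigma(t_3)=s_3$ and $v^*=t_3$.

In $P_3^+-s_3$, the vertices $s_5,t_5$ are joined by three paths: one through $P_5$, the rung at level 5, and one through the rung at level 4. The last is connected to $t_3$ by a rail. Apply $\sigma$ to this configuration, and note that $\sigma(t_3)$ is joined to $v^*$ by a path avoiding $P_3$. By (F), $v^*$ has no neighbour in $\sigma(P_5)$. So $\sigma(P_5)$ is a side of $G$, and as before it equals $P_5$. By ($*$), $\sigma(t_5)=s_5$.

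Thus $\sigma$ restricts to an automorphism of $P_5^+$ that swaps $s_5$ and $t_5$. Together with $\rho$, this makes $A$ symmetric, a contradiction.
\end{proof}

\begin{lemma}\label{lem:good}
Let $P\subsetneq A$ be tame 2-limbs with $|P|>|A|/2+\theta$. If the collar of $P$ in $A$ is not symmetric, then every end in $P$ is a good end of $A$.
\end{lemma}
\begin{proof}
Suppose that $e\subseteq P$ and that an isomorphism $\sigma\colon A-e\to A-e^*$ swaps $s$ and $t$. Let $Q=\sigma(P-e)$. By Lemma~\ref{lem:ends}, $Q\cup e^*$ or $Q$ is a limb inside $A$. This limb meets $P$, so it lies in $P$ by Observation~\ref{obs:nest}. If it is $Q\cup e^*$, then it equals $P$, and $\sigma$ makes the collar symmetric. So $Q$ is a limb and $Q\subsetneq P$.

For a 2-limb $R\subseteq A$, let $\delta(R)$ be the least total length of two disjoint paths in $A^+$ from $\{s,t\}$ to $N(R)$. By Observation~\ref{obs:nest}, $\delta(P)$ is finite. Paths to $N(Q)$ pass through $N(P)$, so $\delta(Q)>\delta(P)$. However, optimal paths for $P$ avoid $e$, and $\sigma$ maps them to paths of the same length for $Q$.
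\end{proof}

\begin{proposition}\label{prop:two}
Neither $G$ nor $H$ has a medium 2-limb.
\end{proposition}
\begin{proof}
For a 2-limb $A$ and a vertex $x\in A$ that lies on an $s$--$t$ path in $A^+$, consider the length of a shortest such path through $x$. Let $\lambda(A)$ be the maximum of these lengths. Deleting an end that avoids a maximizing vertex does not decrease $\lambda$. If $P\subsetneq A$ are tame, then their gates lie in one block, so $\lambda(P)<\lambda(A)$.

Let $A$ be medium, and let $P=P_5$ be given by Lemma~\ref{lem:collar}. Start a run at $A$, always deleting an end that lies in what remains of $P$ and avoids a maximizing vertex. The collar does not change, so these ends are good by Lemma~\ref{lem:good}. We can continue until what remains of $P$ is a leg $P'$. By Observation~\ref{obs:run}, this happens within $k$ steps, so $|P'|>n^{0.9}/2$.

Now apply Lemma~\ref{lem:collar} to $P'$. In the same way, Lemma~\ref{lem:good} gives a run of $k$ steps starting at $P'$. This contradicts Lemma~\ref{lem:leg}.
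\end{proof}

\section{Graphs without medium limbs}\label{sec:final}

By Propositions~\ref{prop:one} and~\ref{prop:two}, every limb of $G$ or $H$ is either \emph{small}, with fewer than $n^{0.9}$ vertices, or \emph{large}, with more than $n/20$. The \emph{load} of a gate is the total size of the small limbs at it.

\begin{lemma}\label{lem:load}
Every gate of $G$ or $H$ has load less than $n^{0.98}$.
\end{lemma}
\begin{proof}
If limbs at different gates intersect, then one of them contains a vertex of the other's gate. So the unions of the small limbs at two gates share at most $4n^{0.9}$ vertices. It follows that each graph has fewer than $q=\lceil4n^{0.02}\rceil$ gates of load at least $\frac12n^{0.98}$, since $q$ of them would cover at least $2n-2q^2n^{0.9}>n$ vertices.

Suppose that a gate $X$ of $G$ has load at least $n^{0.98}$. Choose $r=\lceil n^{0.03}\rceil$ small limbs $Q_1,\dots,Q_r$ at $X$. Put $Y_i=G[Q_i\cup X]$ for $i\geq 1$ and $Y_0=G-\bigcup_iQ_i$. Let $\psi$ range over the injections of $X$ into $V(G)$ or $V(H)$, with sign $\epsilon(\psi)=1$ or $-1$, respectively. Let $x_i(\psi)$ count the embeddings of $Y_i$ as a subgraph that extend $\psi$. If $|X|=1$, count only those whose image is a block tree. For $I\subseteq\{1,\dots,r\}$, put
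\[
S_I=\sum_\psi\epsilon(\psi)\,x_0(\psi)\prod_{i\in I}x_i(\psi).
\]

This counts tuples of embeddings, which we group by the union of their images. Unions with fewer than $n$ vertices cancel, by Kelly's lemma or Lemma~\ref{lem:blocks}. A union has $n$ vertices only if $|I|=r$ and the tuple forms an isomorphism from $G$. Hence $S_I=0$ for $|I|<r$, while $S_{\{1,\dots,r\}}=|\mathrm{Aut}(G)|$.

If $x_0(\psi)\ne0$, then $\psi(X)$ is a gate, and the remaining small limbs at $X$ are mapped into distinct limbs at $\psi(X)$. This follows from (F) if $|X|=2$, and from the block tree condition if $|X|=1$. At most 20 of those limbs are large, so $\psi(X)$ has load at least $n^{0.98}-(r+20)n^{0.9}\ge\frac12n^{0.98}$. There are at most $4q\le r$ such maps, and we list them as $\psi_1,\dots,\psi_r$, with repeats if necessary. Every term of
\[
\sum_\psi\epsilon(\psi)\,x_0(\psi)\prod_{i=1}^r\bigl(x_i(\psi)-x_i(\psi_i)\bigr)
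\]
is then zero. But expanding the product shows that the sum equals $|\mathrm{Aut}(G)|$.
\end{proof}

We now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take any gate $X$ of $G$. The components of $G-X$ are limbs at no more than three gates, so by Lemma~\ref{lem:load} one of them is large. Let $A$ be a large limb of least size in $G$ or $H$, say in $G$.

\emph{Words.} Let $A'$ be any limb of $G$ or $H$ with $|A'|=|A|$. Every limb properly contained in $A'$ is small. If $A'$ is a 2-limb, then ordering its gate turns it into a word, as in Section~\ref{sec:two}.

Suppose that $A'$ is a 1-limb at $c$. No $y\in A'$ is such that $\{c,y\}$ is a gate, and no $y$ is the only neighbour of $c$ in $A'$. For in either case $A'-y$ would consist of small limbs at no more than two gates, contrary to Lemma~\ref{lem:load}. Three neighbours of $c$ in the connected set $A'$ would give a gate $\{c,y\}$. So $c$ has exactly two neighbours in $A'$. We order them, and split $c$ into vertices $s$ and $t$ that are adjacent to one each. This again gives a word, and all ends in $A'$ lie in its letters.

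In both cases, each letter has at most $n^{0.98}+2$ vertices by Lemma~\ref{lem:load}, and the paths outside the letters are short by Lemma~\ref{lem:thread}. So the word has at least $n^{0.01}$ letters.

\emph{A linear relation.} A \emph{view} in $J\in\{G,H\}$ consists of a limb $A'$ and an isomorphism from $G-A$ to $J-A'$ that maps $N(A)$ onto $N(A')$. If $A$ is a 2-limb, we fix an order on $N(A)$, which orders $N(A')$. If $A$ is a 1-limb, the view also includes an order of the two neighbours of the gate in $A'$. Each view thus gives a word.

Let $\mu(w)$ be the number of views in $G$ with word $w$, minus the number in $H$. At most $4n^3$ words have $\mu(w)\ne0$. The word of $A$ is one of them, because a view in $H$ with that word would give $G\cong H$.

Let $e$ be an end of $J$, and let $Q$ be a limb of $J-e$ with $|Q|=|A|-|e|$. No limb of $J$ has this size, by the choice of $A$ and Lemma~\ref{lem:thread}. So $Q\cup e$ is a limb of $J$. Therefore the views in the graphs $J-e$ correspond exactly to the views in $J$ with one end of $A'$ deleted. By Proposition~\ref{prop:enddeck}, for every word $u$,
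\begin{equation}\label{eq:rel}
\sum_w\mu(w)\cdot\#\{\text{ends $e$ in the letters of $w$}: w-e\cong u\}=0 .
\end{equation}

Define the \emph{rank} $r(w)$ as the cyclomatic number of $w$ plus the number of its cut-edges outside the chain. It is the sum of the ranks of the letters, these are positive, and deleting an end lowers it by one. Let $d$ be the least $s$--$t$ distance of a word with $\mu\ne0$, and let $r$ be the rank of one such word. Let $W$ be the set of words with $\mu\ne0$, distance $d$ and rank $r$. For words $u$ of distance $d$, relation~\eqref{eq:rel} remains true when $w$ is restricted to $W$, and then only loose ends contribute.

\emph{Counting letters.} Let $\omega(w)$ be the number of sequences of deletions of loose ends that reduce $w$ to a path, divided by $r(w)!$. It is positive. Deletions in different letters can be interleaved freely, so $\omega(w)$ is the product of the corresponding numbers $\omega(L)$ over the letters $L$ of $w$. Moreover,
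\[
\sum_{e\subseteq L\text{ loose}}\omega(L-e)=r(L)\,\omega(L).
\]

Regard a word as the set of its letters, with their positions. For a set $\pi$ of letters, let $r(\pi)$ be its total rank, and put
\[
M(\pi)=\sum_{w\in W,\ \pi\subseteq w}\mu(w)\,\omega(w).
\]
Let $h\ge n^{0.01}$ be the least number of letters in a word of $W$. We claim that $M(\pi)=0$ whenever $|\pi|<h$. This is clear if $r(\pi)\ge r$, since then no word of $W$ contains $\pi$. We proceed by downward induction on $r(\pi)$.

Multiply~\eqref{eq:rel} by $\omega(u)$, and sum over the words $u$ of distance $d$ that contain $\pi$. Group the terms by $w$ and by the letter $L$ of $w$ that contains $e$. If $\pi\subseteq w\setminus\{L\}$, the group contributes $r(L)\mu(w)\omega(w)$. These groups add up to $(r-r(\pi))M(\pi)$.

In any other group that contributes, some letters of $\pi$ are created by deleting $e$. Let $\pi_L$ be obtained from $\pi$ by replacing all its letters positioned within $L$ by $L$ itself. The group contributes $c(\pi,L)\mu(w)\omega(w)$ if $\pi_L\subseteq w$, and nothing otherwise, where $c(\pi,L)$ does not depend on $w$. Hence
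\[
(r-r(\pi))\,M(\pi)+\sum_Lc(\pi,L)\,M(\pi_L)=0 .
\]
Whenever $c(\pi,L)\neq0$, we have $|\pi_L|\le|\pi|$ and $r(\pi_L)>r(\pi)$. The claim follows.

Finally, let $w_0\in W$ have exactly $h$ letters. No other word of $W$ contains all of them, because the ranks agree. So $M(w_0)=\mu(w_0)\omega(w_0)\ne0$. By inclusion--exclusion and the claim, for every $\pi\subseteq w_0$,
\[
\sum_{w\in W,\ w\cap w_0=\pi}\mu(w)\,\omega(w)=\pm M(w_0)\ne0 .
\]
Thus $4n^3\ge|W|\ge2^h\ge2^{n^{0.01}}$, which is false for large $n$.
\end{proof}

Greenwell~\cite{greenwell} showed that a reconstructible graph with at least four edges and no isolated vertices is also determined by its edge-deleted subgraphs. This gives the following.

\begin{corollary}
Every sufficiently large graph of treewidth at most two without isolated vertices is edge-reconstructible.
\end{corollary}

\section{Discussion}

We have shown that the reconstruction conjecture has at most finitely many counterexamples of treewidth two. We have not shown that it has none. All of our estimates are effective, but we made no attempt to optimize them, and the resulting $n_0$ is far beyond the range of computation. It would be interesting to remove the size condition, perhaps by replacing medium limbs with the limbs at a centroid.

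The natural next case is treewidth three. The proof of Lemma~\ref{lem:sides} works for separators of any fixed size, so a small piece that is replaced in position will keep its type. The difficulty is to determine how the piece is glued back. With two attachment vertices there is only a flip, which Lemmas~\ref{lem:heavy}--\ref{lem:good} detect. With three there are six gluings, and (F) no longer confines the neighbours of a deleted vertex.

Finally, van Iersel and Moulton~\cite{vim} show that two well-chosen leaf-deleted subnetworks determine any decomposable network with at least five leaves. Our proof uses counts over the whole deck. Is every connected graph of treewidth two determined by a bounded number of well-chosen vertex-deleted subgraphs?

\end{document}
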